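\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{C^{\ell^1}}
\newcommand{\Hl}{H^{\ell^1}}
\newcommand{\cl}{c^{\ell^1}_X}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\title[Amenable covers via loop spaces]
      {Bounded cohomology of amenable covers\\ via loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Gromov and
  Ivanov on bounded cohomology of amenable covers, and of its
  counterpart in $\ell^1$-homology. The mapping theorem is not used.
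  Its place is taken by an induction on the degree that alternates
  between loop spaces and universal coverings.
\end{abstract}

\maketitle

\section{Introduction}

By classical work of Leray and Weil~\cite{weil}, an open cover with
contractible intersections has a nerve with the same cohomology as the
ambient space. If contractibility is weakened to amenability, the
nerve still accounts for all bounded classes:

\begin{thm}\label{thm:main}
  Let $U$ be an amenable open cover of a path-connected
  CW-complex~$X$, with nerve~$N$ and nerve map~$\nu\colon X\to|N|$.
  The comparison map~$c_X\colon H_b^*(X;\R)\to H^*(X;\R)$ has the
  following properties.
  \begin{enumerate}
  \item For convex~$U$, some $\R$-linear map~$\varphi$ makes the
    following triangle commute:
    \[ \xymatrix{
      H^*_b(X;\R) \ar[r]^-{c_X} \ar@{-->}[dr]_-{\varphi} & H^*(X;\R) \\
      & H^*(|N|;\R) \ar[u]_-{H^*(\nu;\R)}}
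    \]
  \item If $U$ has multiplicity at most~$m$, then $c_X$ is zero in
    every degree~$n\geq m$.
  \end{enumerate}
\end{thm}

We call $U$ \emph{amenable} if $\pi_1(W,x)\to\pi_1(X,x)$ has amenable
image whenever $x\in W\in U$. We call $U$ \emph{convex} if its members
and all their finite intersections are path-connected or empty. The
cover may be infinite, and in the second part its members need not be
connected.

The second part is due to Gromov~\cite{vbc} and the first to
Ivanov~\cite{ivanov}. The formulation above is that of L\"oh and
Sauer~\cite{loehsauer}, who also show that convexity cannot be omitted.
We will obtain it by dualising the following homological statement,
which is due to L\"oh and Sauer~\cite{loehsauer} and, for the second
part, to Frigerio~\cite{frigerio}.

\begin{thm}\label{thm:mainl1}
  For $X$, $U$, $N$, $\nu$ as in Theorem~\ref{thm:main}, the comparison
  map $\cl\colon H_*(X;\R)\to\Hl_*(X;\R)$ has the following properties.
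  \begin{enumerate}
  \item For convex~$U$, we have $\cl=\psi\circ H_*(\nu;\R)$ for some
    $\R$-linear map $\psi\colon H_*(|N|;\R)\to\Hl_*(X;\R)$.
  \item If $U$ has multiplicity at most~$m$, then $\cl$ is zero in
    every degree~$n\geq m$.
  \end{enumerate}
\end{thm}

Several proofs of Theorem~\ref{thm:main} are available. Gromov's
multicomplexes underlie the proof by Frigerio and
Moraschini~\cite{frigeriomoraschini} and the recent approach to the
second part by Capovilla, Casali, and Moraschini~\cite{flipping}.
Other proofs use sheaves~\cite{ivanov}, classifying spaces of
families~\cite{loehsauer}, double complexes~\cite{ivanovleray}, or
homotopy colimits~\cite{raptis}. The last three are short, but they
quote Gromov's mapping theorem, and most of the difficulty lies there:
its proofs require multicomplexes~\cite{vbc,frigeriomoraschini}, towers
of principal bundles with Eilenberg--MacLane
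fibres~\cite{ivanov,ivanovnotes}, or Postnikov
systems~\cite{ivanovpostnikov}. Some input of this kind is unavoidable,
because for~$U=\{X\}$ the theorem already says that $c_X$ vanishes in
positive degrees on all simply connected CW-complexes.

The point of this note is that the necessary input has a direct proof
of about two pages. It is the following statement, in which cycles are
taken in the augmented $\ell^1$-chain complex
(Section~\ref{sec:l1}).

\begin{thm}[filling theorem]\label{thm:filling}
  For every~$n\geq-1$ there is a constant~$K_n\geq1$ with the following
  property. If $Y$ is a path-connected space with amenable fundamental
  group, then every reduced cycle~$z\in\Cl_n(Y)$ is the boundary of a
  chain~$b\in\Cl_{n+1}(Y)$ with~$|b|_1\leq K_n\cdot|z|_1$.
\end{thm}

We argue by induction on~$n$. A cycle in a simply connected space can
be filled as soon as cycles of lower degree can be filled in its loop
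space. The loop space is path-connected and has abelian fundamental
group, so the induction hypothesis applies to it. Averaging over
F\o lner sets then takes us from simply connected spaces to spaces with
amenable fundamental group. In particular, there is no need to kill the
higher homotopy groups one at a time. Once the filling theorem is
proved, the Mayer--Vietoris double complex gives both main theorems.
No result from the theory of bounded cohomology is quoted anywhere in
the proof.

\subsection{Sources of the argument}

The statement of Theorem~\ref{thm:filling} is not new: it can be
extracted from the work of Gromov and Ivanov by
duality~\cite{matsumotomorita,loehl1}. To our knowledge, the proof
given here is new, but it has clear precedents. Alternating between
loop spaces and universal coverings is Serre's method for studying
homotopy groups~\cite{serre}. Lemma~\ref{lem:loops} is a hands-on
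version of the transgression argument for the path fibration, in the
spirit of Dress~\cite{dress}; a general Serre spectral sequence for
bounded cohomology and $\ell^1$-homology was constructed by Li,
Moraschini, and Raptis~\cite{lmr}. Linear filling bounds go back to
Matsumoto and Morita~\cite{matsumotomorita}, and F\o lner arguments
for such bounds appear in work of Fauser and L\"oh~\cite{fauserloeh}.

The passage to covers follows the two closest earlier proofs. The use
of the double complex and of its naturality is as in Ivanov's
paper~\cite{ivanovleray}. Replacing the intersections by covering
spaces of~$X$ is a concrete form of the Moore--Postnikov factorisation
used by Raptis~\cite{raptis}. The papers~\cite{ivanovleray,loehsauer,raptis}
also treat covers beyond the amenable case, which we do not consider.

\subsection{Application}

As usual, one obtains vanishing results for the $\ell^1$-semi-norm, and
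thus for simplicial volume.

\begin{cor}
  In the situation of Theorem~\ref{thm:main}, let $\alpha\in H_n(X;\R)$.
  Suppose that $U$ has multiplicity at most~$n$, or that $U$ is convex
  and $H_n(\nu;\R)(\alpha)=0$. Then $\|\alpha\|_1=0$.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:mainl1}, a cycle representing~$\alpha$ has the
  form~$\partial b$ with~$b\in\Cl_{n+1}(X)$. For every finite
  chain~$b'$, the cycle~$\partial(b-b')$ also represents~$\alpha$, and
  its norm tends to~$0$ as~$b'\to b$.
\end{proof}

\subsection{Notation}

Coefficients are real throughout. Path-connected spaces are non-empty.
A continuous map and the chain maps it induces are denoted by the same
letter.

\subsection*{Organisation of this article}

Sections~\ref{sec:l1} and~\ref{sec:nerve} fix notation and list the
textbook facts that we use. The filling theorem is proved in
Section~\ref{sec:filling}, Theorem~\ref{thm:mainl1} in
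Section~\ref{sec:proofl1}, and Theorem~\ref{thm:main} in
Section~\ref{sec:proofb}.

\section{Preliminaries: $\ell^1$-chains and amenability}\label{sec:l1}

Let $S_n(Y)$ be the set of singular $n$-simplices of a space~$Y$, and
let $d_i$ be the face operators. The singular chain group~$C_n(Y)$ is
dense in the Banach space~$\Cl_n(Y):=\ell^1(S_n(Y))$, whose norm we
denote by~$|\cdot|_1$. The operator~$\partial=\sum_i(-1)^id_i$ is
bounded, and the homology of~$(\Cl_n(Y))_{n\geq0}$ is the
\emph{$\ell^1$-homology}~$\Hl_*(Y)$. \emph{Bounded
cohomology}~$H_b^*(Y)$ is the cohomology of the complex of singular
cochains that are bounded as functions on simplices. Both comparison
maps are induced by inclusions of complexes.

We augment~$\Cl_*(Y)$ by letting $S_{-1}(Y)$ consist of the empty
simplex, which is the only face of every $0$-simplex. Thus
$\Cl_{-1}(Y)=\R$, and $\partial\colon\Cl_0(Y)\to\R$ adds up the
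coefficients. Cycles of the augmented complex are called
\emph{reduced cycles}; these include all elements of~$\Cl_{-1}(Y)$.

\begin{defi}[filling]
  A space~$Y$ \emph{fills in degree~$n$ with constant~$K$} if every
  reduced cycle~$z\in\Cl_n(Y)$ can be written as~$z=\partial b$
  with~$b\in\Cl_{n+1}(Y)$ and~$|b|_1\leq K\cdot|z|_1$.
\end{defi}

With constant~$1$, every non-empty space fills in degree~$-1$, and the
one-point space fills in all degrees.

We need three facts on amenability~\cite[Chapter~4]{csc}. Abelian
groups are amenable. Subgroups of amenable groups are amenable.
Finally, amenable groups~$\Gamma$ satisfy the \emph{F\o lner
condition}: given finitely many elements~$\gamma\in\Gamma$, there are
non-empty finite sets~$F\subset\Gamma$ for which all the
ratios~$\#(F\gamma\mathbin{\triangle}F)/\#F$ are as small as we wish.

\section{Preliminaries: nerves of covers}\label{sec:nerve}

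\begin{setup}\label{set:cov}
  Let $U=(U_i)_{i\in I}$ be an open cover of a path-connected
  CW-complex~$X$, indexed without repetitions by a totally ordered
  set~$I$.
\end{setup}

For a family~$V=(V_i)_{i\in I}$ of sets and a non-empty finite
set~$s\subset I$, we write~$V_s:=\bigcap_{i\in s}V_i$. The
\emph{nerve}~$N$ of~$U$ consists of all~$s$ with~$U_s\neq\emptyset$.
Its set of $p$-simplices is denoted by~$N_p$, and $d_ks$ arises
from~$s=\{i_0<\dots<i_p\}$ by deleting~$i_k$. The cover has
\emph{multiplicity at most~$m$} if no point lies in more than $m$
members, that is, if $N_p=\emptyset$ for all~$p\geq m$.

A \emph{nerve map}~$\nu\colon X\to|N|$ is a map whose barycentric
coordinates form a locally finite partition of unity subordinate
to~$U$. Let $\St_i\subset|N|$ be the open set on which the $i$-th
coordinate is positive. Apart from continuity, we only use
that~$\nu^{-1}(\St_i)\subset U_i$.

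We will apply the following standard fact
twice~\cite[Lemma~2.7.3]{weibel}.

\begin{lem}\label{lem:double}
  Let $(D_{p,q})_{p,q\geq0}$ be a double complex. Suppose that it is
  augmented by a chain complex~$G_*$ so that all rows
  $\cdots\to D_{1,q}\to D_{0,q}\to G_q\to0$ are exact. Then the induced
  map from the total complex of~$D$ to~$G_*$ is a quasi-isomorphism.
  The same holds for columns in place of rows.
\end{lem}

\begin{defi}[Mayer--Vietoris complex]
  In the situation of Setup~\ref{set:cov}, an \emph{$N$-cover} of a
  space~$Y$ is an open cover~$V=(V_i)_{i\in I}$ with~$V_s=\emptyset$
  for all~$s\notin N$. For such a cover and~$p,q\geq0$, we put
  \[ D_{p,q}(V):=\bigoplus_{s\in N_p}C_q(V_s). \]
  Let $\delta\colon D_{p,q}(V)\to D_{p-1,q}(V)$ be the alternating sum
  of the maps induced by the inclusions~$V_s\subset V_{d_ks}$, and let
  $D(V)$ be the total complex, with differential~$\delta+(-1)^p\partial$.
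  There are two chain maps
  \[ C_*(Y)\xleftarrow{\ \varepsilon\ }D(V)\xrightarrow{\ \eta\ }C_*(N), \]
  where $C_*(N)$ is the simplicial chain complex. The
  map~$\varepsilon$ is induced by the inclusions~$V_i\subset Y$
  for~$p=0$ and is zero for~$p>0$. The map~$\eta$ sends every
  $0$-simplex in the summand of~$s$ to~$s$ and is zero for~$q>0$.
\end{defi}

\begin{lem}\label{lem:mv}
  For every $N$-cover~$V$ of a space~$Y$, the map~$\varepsilon$ is a
  quasi-isomorphism. Hence, we can define
  \[ e_V:=H_*(\eta)\circ H_*(\varepsilon)^{-1}\colon H_*(Y)\to H_*(N). \]
  If $V'$ is an $N$-cover of~$Y'$ and $f\colon Y\to Y'$ is continuous
  with~$f(V_i)\subset V_i'$ for all~$i\in I$,
  then~$e_V=e_{V'}\circ H_*(f)$.
\end{lem}
\begin{proof}
  Let $C^V_*(Y)\subset C_*(Y)$ be spanned by the simplices that lie in
  some~$V_i$. This inclusion is a
  quasi-isomorphism~\cite[Proposition~2.21]{hatcher}. The augmented row
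  $D_{*,q}(V)\to C_q^V(Y)$ is a direct sum over the basis
  elements~$\sigma$ of~$C_q^V(Y)$. The summand of~$\sigma$ is the
  augmented chain complex of the full simplex on the non-empty
  set~$\{i\in I\mid\sigma(\Delta^q)\subset V_i\}$, and so it is exact.
  Lemma~\ref{lem:double} gives the first claim. For the last claim,
  note that $f$ induces a chain map~$D(V)\to D(V')$
  with~$\varepsilon f=f\varepsilon$ and~$\eta f=\eta$.
\end{proof}

\section{Proof of the filling theorem}\label{sec:filling}

The induction step has two halves. The first one produces fillings in
simply connected spaces, and the second one pushes them down along
universal coverings.

\subsection{Loop spaces}

\begin{lem}\label{lem:loops}
  Let $n\geq0$ and assume that Theorem~\ref{thm:filling} holds in the
  degrees $-1,\dots,n-1$. Then there is a constant~$M_n\geq1$ such that
  all simply connected spaces fill in degree~$n$ with constant~$M_n$.
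\end{lem}
\begin{proof}
  Let $Y$ be simply connected, let $y\in Y$, and let
  $K:=\max\{K_{-1},\dots,K_{n-1}\}$. For~$p,q\geq-1$, let
  \[ B_{p,q}\subset\Cl_{p+q+1}(Y) \]
  consist of the chains supported on those simplices that map the face
  spanned by the last $q+1$ vertices to~$y$. In particular,
  $B_{p,-1}=\Cl_p(Y)$. On~$B_{p,q}$, we split $\partial$ into
  \begin{align*}
    \partial'&:=\sum_{i=0}^{p}(-1)^id_i\colon B_{p,q}\to B_{p-1,q},
    &
    \partial''&:=\sum_{i=p+1}^{p+q+1}(-1)^id_i\colon B_{p,q}\to B_{p,q-1}.
  \end{align*}
  Here, empty sums and spaces with an index below~$-1$ are zero, and
  the bidegree is part of the data of each operator. The face
  identities give $\partial'\partial'=0$, $\partial''\partial''=0$,
  and~$\partial'\partial''=-\partial''\partial'$.

  \emph{The columns.} Let $p\geq0$ and~$\sigma\in S_p(Y)$. The mapping
  space~$\Map(\Delta^p,Y)$, with the compact-open topology, is homotopy
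  equivalent to~$Y$. Let $\Omega_\sigma$ be the space of paths
  in~$\Map(\Delta^p,Y)$ from~$\sigma$ to the constant map~$y$. Then
  $\Omega_\sigma$ is homotopy equivalent to the loop space of~$Y$. It is
  therefore path-connected, and its fundamental group~$\pi_2(Y)$ is
  abelian. By assumption, $\Omega_\sigma$ fills in the
  degrees~$-1,\dots,n-1$ with constant~$K$.

  By the exponential law, a singular $q$-simplex of~$\Omega_\sigma$
  with~$q\geq0$ is the same as a continuous
  map~$h\colon\Delta^p\times[0,1]\times\Delta^q\to Y$ with
  $h(x,0,w)=\sigma(x)$ and~$h(x,1,w)=y$ for all~$x,w$. Such a map
  descends along the quotient map
  \[ \Delta^p\times[0,1]\times\Delta^q\to\Delta^{p+q+1},\qquad
     (x,t,w)\mapsto\bigl((1-t)x,\,tw\bigr).
  \]
  This identifies~$S_q(\Omega_\sigma)$ with the set of
  $(p+q+1)$-simplices of~$Y$ whose front $p$-face is~$\sigma$ and whose
  back $q$-face is constant at~$y$. We let the empty simplex
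  of~$\Omega_\sigma$ correspond to~$\sigma$. Then $d_k$ corresponds
  to~$d_{p+1+k}$. Hence, up to the sign~$(-1)^{p+1}$ of the
  differential, $(B_{p,*},\partial'')$ is the $\ell^1$-direct sum of the
  augmented complexes~$\Cl_*(\Omega_\sigma)$ over all~$\sigma\in S_p(Y)$.
  The remaining column~$(B_{-1,*},\partial'')$ is the augmented chain
  complex of the point~$y$. Filling each summand separately, we obtain:
  \begin{itemize}
  \item[$(*)$] If $-1\leq p\leq n$ and $a\in B_{p,n-p-1}$
    satisfies~$\partial''a=0$, then $a=\partial''b$ for
    some~$b\in B_{p,n-p}$ with~$|b|_1\leq K\cdot|a|_1$.
  \end{itemize}

  \emph{The filling.} Let $z\in\Cl_n(Y)$ be a reduced cycle. We
  put~$z_n:=z\in B_{n,-1}$, so that~$\partial'z_n=\partial''z_n=0$. For
  $p=n,n-1,\dots,-1$, suppose that we have~$z_p\in B_{p,n-p-1}$
  with~$\partial'z_p=\partial''z_p=0$. Using~$(*)$, we
  choose~$b_p\in B_{p,n-p}$ with $\partial''b_p=z_p$
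  and~$|b_p|_1\leq K\cdot|z_p|_1$, and we put
  \[ z_{p-1}:=-\partial'b_p\in B_{p-1,n-p}. \]
  Then $\partial'z_{p-1}=0$ and
  $\partial''z_{p-1}=\partial'\partial''b_p=\partial'z_p=0$, so the
  construction continues. It ends with~$z_{-2}=0$.

  All the~$b_p$ are $(n+1)$-chains in~$Y$, and
  $\partial b_p=z_p-z_{p-1}$. Therefore,
  \[ \partial(b_n+b_{n-1}+\dots+b_{-1})=z. \]
  Since $|z_{p-1}|_1\leq(n+1)\cdot|b_p|_1$, we can take
  $M_n:=K\cdot\sum_{k=0}^{n+1}((n+1)K)^k$.
\end{proof}

\subsection{Universal coverings}

\begin{lem}\label{lem:folner}
  Let $n\geq0$. Assume that Theorem~\ref{thm:filling} holds in
  degree~$n-1$ and that all simply connected spaces fill in degree~$n$
  with constant~$M_n\geq1$. Then Theorem~\ref{thm:filling} holds in
  degree~$n$ with~$K_n:=3M_n$.
\end{lem}
\begin{proof}
  Let $Y$ be path-connected with amenable fundamental group~$\Gamma$.
  We may assume that $Y$ is a CW-complex. Indeed, the realisation~$Y'$
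  of the singular simplicial set of~$Y$ is a CW-complex, and the
  canonical map~$\rho\colon Y'\to Y$ is a weak homotopy
  equivalence~\cite{milnor}. Sending each singular simplex of~$Y$ to
  its characteristic map in~$Y'$ defines an isometric chain
  map~$\Cl_*(Y)\to\Cl_*(Y')$ that is right inverse to~$\rho$. As $\rho$
  does not increase norms, $Y$ fills with the same constants as~$Y'$.

  Let $\pi\colon\widetilde Y\to Y$ be the universal covering. The
  simplices of~$Y$ correspond to the $\Gamma$-orbits of simplices
  of~$\widetilde Y$, also in degree~$-1$. Choosing one lift of each
  simplex gives isometric linear
  sections~$\lambda\colon\Cl_k(Y)\to\Cl_k(\widetilde Y)$ of~$\pi$.

  Let $z\in\Cl_n(Y)$ be a non-zero reduced cycle. We write
  $v:=\partial\lambda z=\sum_\tau a_\tau\tau$ and
  choose~$\gamma_\tau\in\Gamma$
  with~$\tau=\gamma_\tau\cdot\lambda\pi\tau$. Because
  $\pi v=\partial z=0$, we have
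  \[ v=v-\lambda\pi v=\sum_\tau a_\tau\,(\gamma_\tau-1)\cdot\lambda\pi\tau. \]
  For a non-empty finite set~$F\subset\Gamma$, the
  average~$\mu_F:=\frac1{\#F}\sum_{\gamma\in F}\gamma$ thus satisfies
  \[ |\mu_Fv|_1\leq\sum_\tau|a_\tau|\cdot
     \frac{\#(F\gamma_\tau\mathbin{\triangle}F)}{\#F}.
  \]
  The fractions are at most~$2$, and $\sum_\tau|a_\tau|$ is finite. By
  the F\o lner condition, we can therefore choose~$F$
  with~$K_{n-1}\cdot|\mu_Fv|_1\leq\frac12|z|_1$. For
  $w:=\mu_F\lambda z$, we then have
  \[ \pi w=z,\qquad |w|_1\leq|z|_1,\qquad
     K_{n-1}\cdot|\partial w|_1\leq\tfrac12|z|_1.
  \]

  We now fill twice in the simply connected space~$\widetilde Y$. The
  first assumption gives~$u\in\Cl_n(\widetilde Y)$ with
  $\partial u=\partial w$ and~$|u|_1\leq\frac12|z|_1$. The second
  assumption gives~$b\in\Cl_{n+1}(\widetilde Y)$ with $\partial b=w-u$
  and~$|b|_1\leq\frac32M_n|z|_1$. Projecting to~$Y$ yields
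  \[ z=\partial(\pi b)+\pi u,\qquad
     |\pi b|_1\leq\tfrac32M_n|z|_1,\qquad|\pi u|_1\leq\tfrac12|z|_1.
  \]
  The remainder~$\pi u$ is again a reduced cycle, so we can repeat the
  argument with~$\pi u$ in place of~$z$, and so on. The remainders tend
  to zero, and the chains~$\pi b$ form an absolutely convergent series.
  Its sum has boundary~$z$ and norm at most~$3M_n|z|_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:filling}}

In degree~$-1$, the theorem holds with $K_{-1}=1$. If it holds in all
degrees below~$n$, then Lemma~\ref{lem:loops} and
Lemma~\ref{lem:folner} show that it holds in degree~$n$.\qed

\section{Proof of Theorem~\ref{thm:mainl1}}\label{sec:proofl1}

We work in the situation of Setup~\ref{set:cov}, with $U$ amenable. The
plan is to replace the intersections in~$D(U)$ by spaces to which the
filling theorem applies.

\subsection{Coverings associated with the intersections}

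Let $P$ be a path component of~$U_s$ for some~$s\in N$. Let
$\pi_P\colon X_P\to X$ be the connected covering associated with the
image of~$\pi_1(P)\to\pi_1(X)$. The inclusion of the open set~$P$ lifts
to a map~$j_P\colon P\to X_P$ that is surjective on fundamental groups.
Since $P$ lies in a member of~$U$, the group~$\pi_1(X_P)$ is amenable.

If $P\subset Q$ are two such components, then there is a unique
continuous map~$r_{QP}\colon X_P\to X_Q$ with
\[ \pi_Q\circ r_{QP}=\pi_P\qquad\text{and}\qquad r_{QP}\circ j_P=j_Q|_P. \]
Indeed, for~$x\in P$, the image of~$\pi_1(P,x)$ in~$\pi_1(X,x)$ is
contained in that of~$\pi_1(Q,x)$. So $\pi_P$ has a unique lift
to~$X_Q$ that maps $j_P(x)$ to~$j_Q(x)$, and the second identity
follows from uniqueness of lifts
on~$P$~\cite[Propositions~1.33 and~1.34]{hatcher}. By uniqueness, the
maps~$r_{QP}$ are compatible with composition.

For~$p,q\geq0$, we form the algebraic direct sums
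\[ E_{p,q}:=\bigoplus_{s\in N_p}\ \bigoplus_{P\in\pi_0(U_s)}\Cl_q(X_P)
   \qquad\text{and}\qquad
   A_p:=\bigoplus_{s\in N_p}\ \bigoplus_{P\in\pi_0(U_s)}\R.
\]
The $k$-th face of~$(s,P)$ is~$(d_ks,Q)$, where $Q$ is the component
of~$U_{d_ks}$ that contains~$P$. Alternating sums of faces make $A_*$ a
chain complex and, using the maps~$r_{QP}$, make $E_{*,*}$ a double
complex. Let $E$ be its total complex. We have three chain maps:
\begin{itemize}
\item $j\colon D(U)\to E$ is induced by the maps~$j_P$;
\item $\varepsilon'\colon E\to\Cl_*(X)$ is induced by the maps~$\pi_P$
  for~$p=0$ and is zero for~$p>0$;
\item $\eta'\colon E\to A_*$ is given by the
  augmentations~$\Cl_0(X_P)\to\R$ for~$q=0$ and is zero for~$q>0$.
\end{itemize}
As $\pi_P\circ j_P$ is the inclusion of~$P$, the square in the
following diagram commutes:
\[ \xymatrix{
  D(U) \ar[r]^-{j} \ar[d]_{\varepsilon}
  & E \ar[r]^-{\eta'} \ar[d]^{\varepsilon'} & A_* \\
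  C_*(X) \ar@{^{(}->}[r] & \Cl_*(X) & }
\]
By Theorem~\ref{thm:filling}, the augmented complexes~$\Cl_*(X_P)$ are
exact. Hence, $\eta'$ is a quasi-isomorphism (Lemma~\ref{lem:double}),
as is~$\varepsilon$ (Lemma~\ref{lem:mv}). With
$\theta:=H_*(\varepsilon')\circ H_*(\eta')^{-1}\colon H_*(A_*)\to\Hl_*(X)$,
we obtain
\begin{equation}\label{eq:factor}
  \cl=\theta\circ H_*(\eta'j)\circ H_*(\varepsilon)^{-1}.
\end{equation}

\subsection{Conclusion}

\emph{Ad~1.} If $U$ is convex, then $A_*=C_*(N)$ and~$\eta'j=\eta$, so
Equation~\eqref{eq:factor} reads~$\cl=\theta\circ e_U$. The family
$\St=(\St_i)_{i\in I}$ is an $N$-cover of~$|N|$, and
$V:=(\nu^{-1}(\St_i))_{i\in I}$ is an $N$-cover of~$X$
with~$V_i\subset U_i$. Applying Lemma~\ref{lem:mv} to the identity
of~$X$ and to~$\nu$ gives
\[ e_U=e_V=e_{\St}\circ H_*(\nu). \]
Thus, $\psi:=\theta\circ e_{\St}$ satisfies~$\cl=\psi\circ H_*(\nu)$.

\emph{Ad~2.} If $U$ has multiplicity at most~$m$ and $n\geq m$, then
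$A_n=0$. By Equation~\eqref{eq:factor}, the map~$\cl$ is zero in
degree~$n$.\qed

\section{The case of bounded cohomology}\label{sec:proofb}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Bounded cochains extend continuously to $\ell^1$-chains, and this is
  compatible with the boundary operators. Evaluation therefore defines
  a bilinear pairing~$H_b^n(X)\times\Hl_n(X)\to\R$ with
  \[ \langle c_X(\beta),\alpha\rangle=\langle\beta,\cl(\alpha)\rangle
     \qquad\text{for all $\beta\in H_b^n(X)$ and $\alpha\in H_n(X)$.}
  \]
  Moreover, evaluation identifies $H^n(Y)$ with~$\Hom_\R(H_n(Y),\R)$
  for every space~$Y$.

  \emph{Ad~1.} With $\psi$ as in Theorem~\ref{thm:mainl1}, we define the
  linear map~$\varphi\colon H_b^n(X)\to H^n(|N|)$
  by~$\langle\varphi(\beta),\xi\rangle:=\langle\beta,\psi(\xi)\rangle$
  for~$\xi\in H_n(|N|)$. For all~$\alpha\in H_n(X)$, we get
  \[ \bigl\langle H^n(\nu)(\varphi(\beta)),\alpha\bigr\rangle
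     =\bigl\langle\beta,\psi(H_n(\nu)(\alpha))\bigr\rangle
     =\langle\beta,\cl(\alpha)\rangle
     =\langle c_X(\beta),\alpha\rangle.
  \]
  Hence, $H^n(\nu)\circ\varphi=c_X$.

  \emph{Ad~2.} For~$n\geq m$, Theorem~\ref{thm:mainl1} shows that
  $\langle c_X(\beta),\alpha\rangle=\langle\beta,0\rangle=0$ for
  all~$\alpha\in H_n(X)$. Hence, $c_X(\beta)=0$.
\end{proof}

\end{document}
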